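\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\nc}{\newcommand}
\nc{\cA}{\mathcal{A}}\nc{\cB}{\mathcal{B}}\nc{\cC}{\mathcal{C}}\nc{\cE}{\mathcal{E}}
\nc{\cG}{\mathcal{G}}\nc{\cK}{\mathcal{K}}\nc{\cL}{\mathcal{L}}\nc{\cM}{\mathcal{M}}
\nc{\cN}{\mathcal{N}}\nc{\cO}{\mathcal{O}}\nc{\cS}{\mathcal{S}}\nc{\cU}{\mathcal{U}}
\nc{\D}{\mathbf{D}}\nc{\SH}{\mathbf{SH}}\nc{\un}{\mathbf{1}}\nc{\bZ}{\mathbf{Z}}
\nc{\Gm}{\mathbf{G}_m}\nc{\GL}{\mathrm{GL}}\nc{\gl}{\mathrm{gl}}\nc{\op}{\mathrm{op}}
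\nc{\Dgl}{\D^{\gl}}\nc{\SHgl}{\SH^{\gl}}\nc{\SHlis}{\SH^{\triangleleft}}
\nc{\Stk}{\mathrm{Stk}}\nc{\Cat}{\mathrm{Cat}}\nc{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\nc{\Pt}{\mathrm{Pt}}\nc{\Lis}{\mathrm{Lis}}\nc{\Ex}{\mathrm{Ex}}\nc{\ev}{\mathrm{ev}}
\nc{\id}{\mathrm{id}}\nc{\pr}{\mathrm{pr}}\nc{\pt}{\mathrm{pt}}\nc{\sep}{\mathrm{sep}}
\nc{\K}{\mathrm{K}}\nc{\G}{\mathrm{G}}\nc{\KH}{\mathrm{KH}}\nc{\KGL}{\mathrm{KGL}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Corr}{Corr}\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Lax}{Lax}\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}

\title{Genuine six operations on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivic homotopy theory extends to algebraic stacks in two ways. The lisse extension has all six operations, but represents only cohomology of Borel type. The genuine extension represents algebraic K-theory, but has exceptional operations only for representable morphisms. We construct a weave on algebraic stacks with affine stabilizers which contains the genuine theory of Khan--Ravi and has the lisse extension as a quotient. Every morphism is shriekable, and every smooth morphism satisfies Poincar\'e duality. The weave represents the uncompleted equivariant K-theory and G-theory of every linear algebraic group, in any characteristic.
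\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip 0.4em

\section*{Introduction}

There are two extensions of the stable motivic homotopy category $\SH$ from schemes to algebraic stacks.
\begin{enumerate}[label=(\alph*)]
\item \emph{The lisse extension} $\SHlis(X)$ is the limit of the categories $\SH(S)$ over schemes $S \to X$. Building on Liu--Zheng \cite{LZ}, Khan \cite{Kha} proved that it is a \emph{weave}: it has the six operations for all morphisms and Poincar\'e duality for all smooth morphisms (see also \cite{CD}). The cohomology theories it represents are of Borel type. For example, it assigns to $B\Gm$ the ring $\bZ[[t-1]]$ in place of $\K_0(B\Gm) = \bZ[t^{\pm1}]$.

\item \emph{The genuine extension} $\SH(X)$ of Hoyois \cite{Hoy17} and Khan--Ravi \cite{KR} (see also \cite{Mag}) does represent K-theory. It is defined on stacks that are locally quotients by linearly reductive groups, and the operations $f_\sharp$, $f_!$ and $f^!$ are available only when $f$ is representable. This excludes the structure morphism of $[U/G]$, and with it the compactly supported cohomology and the dualizing object of the stack.
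\end{enumerate}
We construct a sheaf theory with the operations of the first and the cohomology of the second.

Let $k$ be a noetherian ring, and let $\Stk$ be the $(2,1)$-category of quasi-separated algebraic stacks, locally of finite type over $k$, with affine stabilizers. We probe $X \in \Stk$ by certain \emph{test stacks} $T$ with nice stabilizers (Definition~\ref{defn:basic}). An object of the \emph{global extension} $\SHgl(X)$ consists of a genuine motivic spectrum $E(T) \in \SH(T)$ for every test stack $T \to X$, and of coherent maps
\[ h^*E(T) \to E(T') \qquad\text{for } h : T' \to T \text{ over } X, \]
which are required to be invertible only when $h$ is representable.

\begin{thmX}\label{thm:A}
The presheaf $X \mapsto \SHgl(X)$ underlies a presentable weave on $\Stk$ in which every morphism is shriekable. In particular:
\begin{enumerate}
\item Every morphism $f$ has adjunctions $(f^*,f_*)$ and $(f_!,f^!)$, with coherent base change and projection formulas.
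\item For every smooth morphism $f$, representable or not, $f^! \simeq \omega_f \otimes f^*$ with $\omega_f$ invertible.
\item For every proper representable morphism $f$, $f_! \simeq f_*$.
\end{enumerate}
This weave satisfies localization, and homotopy invariance for torsors under vector bundles and for vector bundle stacks $[V_0/V_1]$.
\end{thmX}

Both earlier theories can be recovered from it. Recall that a stack is \emph{scalloped} if it is quasi-compact, with separated diagonal and nice stabilizers \cite[\S2]{KR}.

\begin{thmX}\label{thm:B}
There are colimit-preserving symmetric monoidal functors, commuting with inverse images, as follows.
\begin{enumerate}
\item For $X \in \Stk$ scalloped, a fully faithful functor $\iota : \SH(X) \to \SHgl(X)$. It commutes with $f_\sharp$ for $f$ smooth representable, and with $f_*$ for $f$ proper representable.
\item For every $X \in \Stk$, a functor $\rho : \SHgl(X) \to \SHlis(X)$ with a fully faithful left adjoint. It commutes with $f_\sharp$ for every smooth $f$, and with $f_*$ for $f$ proper representable.
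\end{enumerate}
\end{thmX}

Write $a_X : X \to \Spec k$ for the structure morphism, and $\Gamma(X,-) = \Maps(\un_X,-)$. The next result makes no linear reductivity assumption.

\begin{thmX}\label{thm:C}
Suppose $k$ is regular. There is an $\mathcal{E}_\infty$-ring $\KGL \in \SHgl(\Spec k)$ with the following property. Let $M = [U/\GL_n]$, where $U$ is a smooth separated algebraic space of finite type over $k$, and let $X \subseteq M$ be a closed substack. Then
\[ \Gamma(M, a_M^*\KGL) \simeq \K(M), \qquad \Gamma(X, a_X^!\KGL) \simeq \G(X), \]
where $\K$ and $\G$ are the K-theory spectra of perfect complexes and of coherent sheaves.
\end{thmX}

Over a field one can take $X = [Y/H]$, where $H$ is any linear algebraic group acting linearly on a quasi-projective scheme $Y$. By \cite{Gro}, one can also take any quasi-compact $X \in \Stk$ with the resolution property.

The global extension does not restrict to $\SH$ on schemes. Already over $\Spec k$, its objects are cohomology theories for all nice groups at once. An enlargement of some kind is needed, since the categories of genuine $\KGL$-modules do not form a weave (see \ref{sssec:nogo}). Unlike \cite{Kha}, we do not treat higher stacks or non-affine stabilizers.

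In \cite{LZ,Kha}, the functor $f_!$ for a non-representable morphism is obtained by descent along an atlas. A genuine theory has no descent along $\Spec k \to B\Gm$, so we argue differently. We first show that an object of $\SHgl(X)$ is determined by its values on \emph{smooth} test stacks (Proposition~\ref{prop:small}). This gives $f_\sharp$ for non-representable smooth morphisms of test stacks. We then compute the values of $f_\sharp$ and prove that it commutes with proper direct image (Propositions~\ref{prop:values} and \ref{prop:mixed}). A categorical argument assembles $f_\sharp$ and $f_*$ into a coherent $f_!$. Finally, we show that every stack in $\Stk$ has a smooth atlas through which all nice gerbes lift (Theorem~\ref{thm:atlas}). Khan's extension theorem then applies, with test stacks in the role of schemes.

The shape of the definition comes from topology. Linskens--Nardin--Pol \cite{LNP} describe Schwede's global spectra \cite{Schw} as a partially lax limit, and Linskens \cite{Lin} shows for finite groups that this limit supplies the missing left adjoints to inflation. The motivic partially lax limit is considered by Allen--Piessevaux \cite[\S2.3]{AP}, following \cite[Def.~9.3]{KR}, and Hoyois \cite[Thm.~1.7]{Hoy20} shows that K-theory defines an object of this kind. Our contribution is the six operations on these categories. Lemma~\ref{lem:key} adapts the equivariant Grassmannians of \cite[\S2]{Hoy20}. The coherence argument of Subsect.~\ref{ssec:coh} combines the inductive ambidexterity of Hopkins--Lurie \cite{HL} with a theorem of Cnossen--Lenz--Linskens \cite{CLL}. The idea that $f_!$ comes from ambidexterity one categorical level higher appears in work of Scholze and Stefanich \cite{Scho}.

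\subsection{Conventions and notation}

\subsubsection{}
$\Cat$ is the $\infty$-category of large $\infty$-categories, and $\PrL$ that of presentable ones and left adjoints. We enlarge the universe when necessary. A \emph{class of morphisms} contains the isomorphisms and is closed under composition. In a stable $\infty$-category, $\Maps$ denotes the mapping spectrum.

\subsubsection{}
\emph{Representable} means representable by algebraic spaces, or equivalently injective on automorphism groups. Thus if $g \circ f$ is representable, so is $f$. An affine algebraic group over a field is \emph{nice} if it is an extension of a finite \'etale group of invertible order by a group of multiplicative type. Nice groups are linearly reductive, and are closed under subgroups and products. The stack $B\GL_n$ over $k$ has the resolution property \cite{ThoRes}.

\subsubsection{}\label{sssec:ex}
For a presheaf of $\infty$-categories, $f_\sharp$ and $f_*$ denote the left and right adjoints of $f^*$. A cartesian square
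\begin{equation}\label{eq:square}
\begin{tikzcd}
X' \ar{r}{g}\ar{d}{p} & Y' \ar{d}{q}\\
X \ar{r}{f} & Y
\end{tikzcd}
\end{equation}
has exchange transformations $g_\sharp p^* \to q^*f_\sharp$ and $f^*q_* \to p_*g^*$. When both are invertible, their inverses have the same mate
\[ \Ex_{\sharp,*} : f_\sharp p_* \to q_*g_\sharp \]
(see \cite[\S2.1]{CLL}). Two operations \emph{commute} if the relevant exchange transformation is invertible. Exchange transformations are compatible with pasting of squares.

\section{Weaves}

\subsection{Recollections}

\subsubsection{}
Let $\cC$ be an $\infty$-category with finite limits, with classes of \emph{smooth} and \emph{proper} morphisms closed under base change. Let $\D^* : \cC^\op \to \CAlg(\PrL)$ be a presheaf. It \emph{admits $\sharp$-direct image} for $f$ if for every base change $g$ of $f$:
\begin{enumerate}[label=(Sm\arabic*)]
\item $g^*$ has a left adjoint $g_\sharp$;
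\item $g_\sharp$ satisfies the projection formula;
\item $g_\sharp$ commutes with all inverse images.
\end{enumerate}
It \emph{admits $*$-direct image} for $f$ if each $g_*$ preserves colimits (Pr1), satisfies the projection formula (Pr2), and commutes with all inverse images (Pr3).

\subsubsection{}\label{sssec:weave}
All our weaves are presentable and have all morphisms shriekable. Thus a \emph{weave} \cite[\S1]{Kha} is an extension of $\D^*$ to a lax symmetric monoidal functor $\Corr(\cC) \to \Cat$, whose covariant functors $q_!$ preserve colimits, subject to two sets of axioms. Every smooth $f$ satisfies (Sm1)--(Sm3) and:
\begin{enumerate}[label=(Sm\arabic*),start=4]
\item $f_\sharp$ commutes with $q_!$ for every $q$;
\item $f_\sharp s_!$ is an equivalence for every section $s$ of $f$.
\end{enumerate}
Every proper $f$ satisfies (Pr1)--(Pr3) and the analogues (Pr4), (Pr5) for $f_*$.

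For $f$ smooth, it follows that $\omega_f = \pr_{2,\sharp}\Delta_{f,!}\un$ is invertible, that $f_\sharp \simeq f_!(\omega_f \otimes -)$, and that $f^! \simeq \omega_f \otimes f^*$ \cite[\S2.1]{Kha}. For $f$ proper, the same argument gives $f_* \simeq f_!\pr_{2,*}\Delta_{f,!}$. If $f$ is also truncated, then $f_! \simeq f_*$ by induction on diagonals.

\subsubsection{}
Suppose also given a class of smooth morphisms called \emph{coverings}, closed under base change, such that $f$ is smooth whenever $f \circ w$ is smooth for some covering $w$. (In \cite[\S3.1]{Kha} these are called ``\'etale coverings''.) Consider presheaves of anima on $\cC$ with \v{C}ech descent along coverings. Such a presheaf is \emph{$0$-Artin} if it lies in $\cC$. It is \emph{$n$-Artin} if its diagonal is $(n-1)$-representable, and it receives a smooth morphism from an object of $\cC$ which has sections locally for the coverings. Let $\Art(\cC)$ consist of those which are $n$-Artin for some $n$.

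\begin{thm}[{Khan \cite[Cor.~3.4.7]{Kha}; cf. \cite[Thm.~3.4.11]{HM}}]\label{thm:khan}
Suppose that $\D^*$ underlies a weave on $\cC$ and satisfies \v{C}ech descent along coverings. Then its right Kan extension underlies a weave on $\Art(\cC)$, for the smooth morphisms and the morphisms representable by proper morphisms of $\cC$.
\end{thm}

\subsection{A criterion}

\subsubsection{}\label{sssec:hyp}
Suppose that $\cC$ is a $(2,1)$-category, and let $\cC^\sep$ be a class of smooth morphisms closed under base change. Assume:
\begin{enumerate}[label=(\alph*)]
\item Every morphism is a finite composite of smooth and proper morphisms.
\item Proper morphisms and morphisms in $\cC^\sep$ have proper diagonal.
\item Every section of a smooth morphism $f$ factors as $q \circ i$, with $q$ and $f \circ q$ in $\cC^\sep$.
\end{enumerate}
The following auxiliary statement is proved in Subsect.~\ref{ssec:coh}.

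\begin{prop}\label{prop:crit}
Let $\D^* : \cC^\op \to \CAlg(\PrL)$ admit $\sharp$-direct image for smooth morphisms and $*$-direct image for proper morphisms. Suppose that these commute with each other, and that $f_\sharp i_*$ is an equivalence for every section $i$ of a morphism $f \in \cC^\sep$. Then $\D^*$ underlies a weave.
\end{prop}

\section{Nice charts}

\subsection{Basic stacks}

\begin{defn}\label{defn:basic}
A \emph{model} is a smooth quasi-compact stack over $k$, with nice stabilizers, which admits a quasi-affine morphism to some $B\GL_n$. A morphism is \emph{elementary} if it is a finite composite of separated representable morphisms of finite type, each smooth or proper. A stack is \emph{basic} if it admits an elementary morphism to a disjoint union of models. A \emph{test stack} is a quasi-compact basic stack. We write $\cN \subseteq \cB \subseteq \Stk$ for the full subcategories of test stacks and basic stacks.
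\end{defn}

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Basic stacks have nice stabilizers and affine diagonal. Every test stack has a representable morphism to a model.
\item A quasi-affine morphism in $\Stk$ with basic target is elementary.
\item $\cB$ and $\cN$ are closed under finite limits in $\Stk$.
\item $\cB$ satisfies the conditions of \ref{sssec:hyp} for the smooth morphisms, the proper representable morphisms, and the class $\cB^\sep$ of smooth separated representable morphisms.
\end{enumerate}
\end{lem}
\begin{proof}
Models are closed under finite products and finite disjoint unions, and (i) follows. For (ii), the target is a disjoint union of noetherian stacks. Hence the morphism factors as an immersion into $\mathbf{P}(F)$, with $F$ coherent, followed by the projection. For (iii), products of basic stacks are basic, and a fibred product is affine over the product.

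For (iv), factor $X \to Y$ as $X \to X \times Y \to M \times Y \to Y$, where $X \to M$ is elementary and $M$ is a disjoint union of models. The first two arrows are elementary and the last is smooth. This gives (a), and (b) is clear.

For (c), let $s$ be a section of a smooth morphism $f : X \to Y$. Choose a vector bundle $V$ on $X$ whose classifying morphism to $\mathbf{B} = \coprod_n B\GL_n$ is separated and representable. Let $q : \mathrm{Isom}(f^*s^*V,V) \to X$ be the projection. It is smooth and affine, and the identity of $s^*V$ gives a lift of $s$. The composite $f \circ q$ is a base change of $(f,V) : X \to Y \times \mathbf{B}$, so it is separated and representable.
\end{proof}

\subsection{Lifting gerbes}

\subsubsection{}\label{sssec:gerbes}
A \emph{nice gerbe} is a gerbe of finite type over a field over $k$, with nice stabilizer. It need not be of finite type over $k$. Residual gerbes of basic stacks are examples. We use two standard facts.

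First, a gerbe over a field with affine stabilizer has a representable morphism to some $B\GL_n$: push forward a faithful representation from a finite extension which splits the gerbe. Its quasi-coherent sheaves are filtered unions of vector bundles.

Second, a representable morphism from a cohomologically affine stack, such as a nice gerbe, to a stack with affine diagonal is affine \cite[\S3]{Alp}.

\begin{lem}\label{lem:strata}
Let $(W_i \to T)_i$ be morphisms in $\Stk$, with $T$ quasi-compact. Suppose every residual gerbe of $T$ lifts to some $W_i$. Then $T$ has a finite stratification by locally closed substacks, each of which lifts to some $W_i$.
\end{lem}
\begin{proof}
Let $z$ be a generic point of a reduced closed substack $Z$. A neighbourhood of $z$ in $Z$ is a gerbe over an integral affine scheme, with generic fibre the residual gerbe $\cG_z$ \cite[App.~B]{Ryd}. As $W_i \to T$ is locally of finite presentation, a lift of $\cG_z$ extends to a smaller neighbourhood. Conclude by noetherian induction.
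\end{proof}

\begin{lem}\label{lem:key}
Let $f : X \to Y$ be a morphism of test stacks. Let $\cG \to X$ be a morphism from a nice gerbe such that $\cG \to Y$ is representable. Then $\cG \to X$ factors through a smooth quasi-affine morphism $w : W \to X$ such that $f \circ w$ is representable.
\end{lem}
\begin{proof}
Choose a vector bundle $V$ on $X$ with representable classifying morphism, and a representable morphism $Y \to B\GL_m$. The composite $b : \cG \to B\GL_m$ is affine by \ref{sssec:gerbes}, so $b^*b_*(V|_\cG) \to V|_\cG$ is surjective. The resolution property of $B\GL_m$ then gives a vector bundle $F$ on $Y$ and a surjection $F|_\cG \to V|_\cG$.

Let $W$ be the open substack of surjections in the vector bundle $\Hom(f^*F,V)$ over $X$. Then $\cG$ lifts to $W$. An automorphism of an object of $W$ with trivial image in $Y$ acts trivially on $F$, hence on its quotient $V$, and is therefore trivial.
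\end{proof}

\subsection{Atlases}

\subsubsection{}
A \emph{covering} in $\Stk$ is a smooth morphism $W \to X$ such that every morphism from a nice gerbe to $X$ lifts to $W$. Coverings are surjective, and are closed under composition and base change. They need not be representable or quasi-compact.

\begin{thm}\label{thm:atlas}
Every $X \in \Stk$ admits a covering by a basic stack.
\end{thm}

\subsubsection{}\label{sssec:LS}
A stack is \emph{fundamental} if it is affine over some $B\GL_n$. It is \emph{nicely fundamental} if it is affine over the classifying stack of a nice embeddable group scheme over an affine base. Such a stack is fundamental and cohomologically affine, and has nice stabilizers.

Let $Z$ be a quasi-separated algebraic stack with affine stabilizers, and $z$ a point of $Z$, not necessarily closed. We use the following results of Alper, Hall, Halpern-Leistner and Rydh \cite[Thms.~1.4--1.6 and 1.9]{AHHR}.
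\begin{enumerate}[label=(L\arabic*)]
\item Every smooth morphism $W_0 \to \cG_z$ with $W_0$ nicely fundamental is the base change of a smooth morphism $W \to Z$ with $W$ fundamental.
\item If $z$ has nice stabilizer, then $\cG_z \to Z$ factors through an \'etale morphism $W \to Z$ with $W$ nicely fundamental. If $Z$ has affine diagonal, this morphism can be taken affine.
\item If $Z$ is scalloped, it has a representable Nisnevich cover by a nicely fundamental stack.
\end{enumerate}

\begin{lem}\label{lem:model}
Let $W \in \Stk$ be fundamental and let $z$ be a point with nice stabilizer. Then $\cG_z \to W$ factors through an affine \'etale morphism $W' \to W$, with $W'$ a closed substack of a model.
\end{lem}
\begin{proof}
By the resolution property, $W$ is a closed substack of a vector bundle $V$ over $B\GL_n$. Apply (L2) to $(V,z)$ to get an affine \'etale morphism $M \to V$. Then $M$ is a model, and we take $W' = W \times_V M$.
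\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:atlas}}
Consider a set of representatives for the smooth morphisms to $X$ from closed substacks of models. Their disjoint union is basic. We must show that every morphism $\cG \to X$ from a nice gerbe factors through one of them.

Let $x \in X$ be the image point. Choose a representable morphism $\cG \to B\GL_n$, and put $H = \cG_x \times B\GL_n$. Then $\cG \to H$ is representable, hence affine. Write $\cG = \Spec_H(R)$. For every vector bundle $F \subseteq R$ we get a morphism
\[ \cG \to V_F = \Spec_H(\mathrm{Sym}\,F). \]
Let $\xi$ be a geometric point of $\cG$, viewed as a linear form on the fibre $R_\xi$. Inside the algebraic group $\Aut_H(\xi)$, the subgroup $\Aut_\cG(\xi)$ is the stabilizer of this form, and $\Aut_{V_F}(\xi)$ is the stabilizer of its restriction to $F_\xi$. The latter groups form a cofiltered system of closed subgroup schemes with intersection $\Aut_\cG(\xi)$. By noetherianity one of them equals $\Aut_\cG(\xi)$. For this $F$, the image of $\cG$ in $V_F$ has nice stabilizer.

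By (L2), $\cG \to V_F$ factors through an \'etale morphism $W_0 \to V_F$ with $W_0$ nicely fundamental. The composite $W_0 \to V_F \to H \to \cG_x$ is smooth. By (L1) it extends to a smooth morphism $W \to X$ with $W$ fundamental. As $W_0 \to W$ is a monomorphism, the image of $\cG$ in $W$ has nice stabilizer. Now apply Lemma~\ref{lem:model}. \qed

\section{Global extension}

\subsection{Coefficient systems}

\begin{defn}\label{defn:coef}
A \emph{coefficient system} is a presheaf $\D^* : \cN^\op \to \CAlg(\PrL)$ with stable values, such that:
\begin{enumerate}[label=(G\arabic*)]
\item It admits $\sharp$-direct image for smooth representable morphisms.
\item It admits $*$-direct image for proper representable morphisms, and these commute with the $\sharp$-direct images of (G1).
\item $\D(\varnothing) = 0$, and $j_\sharp j^* \to \id \to i_*i^*$ is an exact triangle for every closed immersion $i$ with open complement $j$.
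\item $f_\sharp i_*\un$ is invertible for every section $i$ of a smooth separated representable morphism $f$.
\end{enumerate}
\end{defn}

We fix a coefficient system for Sects.~3--5. By (G3), restriction to the strata of a finite stratification is conservative.

\subsection{The construction}

\subsubsection{}
For a small $\infty$-category $J$ over $\cN$, let $\Lax(J)$ be the $\infty$-category of sections over $J^\op$ of the cocartesian fibration classified by $\D^*$. An object $E$ consists of objects $E(T) \in \D(T)$ and coherent maps $h^*E(T) \to E(T')$ for $h : T' \to T$ in $J$. We say that $E$ \emph{inverts} $h$ if this map is invertible. Colimits and tensor products are computed termwise.

For $X \in \Stk$, put $\Pt_X = \cN_{/X}$ and $\cL(X) = \Lax(\Pt_X)$. Let $\Lis_X \subseteq \Pt_X$ be the full subcategory of test stacks smooth over $X$.

\begin{defn}
The \emph{global extension} $\Dgl(X)$ is the full subcategory of $\cL(X)$ of objects which invert all representable morphisms.
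\end{defn}

\subsubsection{}
The subcategory $\Dgl(X) \subseteq \cL(X)$ is closed under colimits and tensor products, and both categories are stable and presentable \cite[5.4.7.11, 5.5.3.17]{HTT}. Restriction makes them into presheaves $\Stk^\op \to \CAlg(\PrL)$.

Unstraightening preserves colimits, being a lax colimit functor \cite{GHN}. So $\Pt_X$ is the colimit of the $\Pt_T$ over $T \in \Pt_X$. Every morphism of $\Pt_X$ comes from some $\Pt_T$, and therefore
\begin{equation}\label{eq:rke}
\Dgl(X) \simeq \varprojlim_{T \in \Pt_X} \Dgl(T).
\end{equation}
Our main result is the following. Its proof is completed in Subsect.~\ref{ssec:end}.

\begin{thm}\label{thm:main}
The presheaf $\Dgl$ underlies a weave on $\Stk$, for the smooth morphisms and the proper representable morphisms. It satisfies \textup{(G3)} for all closed immersions in $\Stk$.
\end{thm}

\subsection{First properties}

\subsubsection{}
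For a test stack $T$, evaluation $\ev_T : \cL(T) \to \D(T)$ has a fully faithful left adjoint
\[ \iota : \D(T) \to \Dgl(T) \subseteq \cL(T), \qquad (\iota A)(T') = A|_{T'}. \]
It is symmetric monoidal and commutes with all inverse images. The functors $\ev_T : \Dgl(T) \to \D(T)$ commute with representable inverse images.

\subsubsection{}\label{sssec:natural}
Let $f : X \to Y$ be any morphism in $\Stk$. As $\Pt_X \to \Pt_Y$ is a right fibration, $f^* : \cL(Y) \to \cL(X)$ has a left adjoint $f_\natural$, given by the colimit over the groupoid of lifts:
\begin{equation}\label{eq:natural}
(f_\natural E)(T) = \varinjlim_{h \in \Maps_Y(T,X)} E(T,h).
\end{equation}
By this formula, $f_\natural$ commutes with all inverse images and satisfies the projection formula. It need not preserve $\Dgl$. For $t : T \to X$ in $\Pt_X$, the functor $t_\natural\iota$ is left adjoint to evaluation at $T$.

\begin{lem}\label{lem:detect}
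Let $E \in \Dgl(X)$, and let $(w_i : W_i \to X)_i$ be morphisms in $\Stk$ with $w_i^*E = 0$. If $T \in \Pt_X$ and every residual gerbe of $T$ lifts to some $W_i$, then $E(T) = 0$. In particular, $w^*$ is conservative for every covering $w$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:strata}, $T$ has a stratification whose strata $T_\alpha$ lift. They are test stacks, and $E(T)|_{T_\alpha} \simeq E(T_\alpha) = 0$.
\end{proof}

\subsection{Restriction to smooth test stacks}

\subsubsection{}
Let $X$ be basic. Restriction $\cL(X) \to \Lax(\Lis_X)$ has a fully faithful left adjoint $E \mapsto \widetilde{E}$, the relative left Kan extension \cite[\S4.3.2]{HTT}. For $T \in \Pt_X$, let $J_T$ be the category of $X$-morphisms $g : T \to S$ with $S \in \Lis_X$. Then
\[ \widetilde{E}(T) = \varinjlim_{g \in J_T^\op} \Phi(g), \qquad\text{where } \Phi(g) = g^*E(S). \]
Let $\cU(X) \subseteq \Lax(\Lis_X)$ consist of the objects which invert all \emph{smooth} representable morphisms.

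\begin{prop}\label{prop:small}
For $X$ basic, restriction $\Dgl(X) \to \cU(X)$ is an equivalence, with inverse $E \mapsto \widetilde{E}$.
\end{prop}
\begin{proof}
The category $J_T$ has binary products, given by fibred products over $X$. It contains a representable morphism, namely $T \to X_0 \times M$, where $X_0 \subseteq X$ is a quasi-compact open containing the image of $T$, and $T \to M$ is a representable morphism to a model.

Let $E \in \cU(X)$, and fix any representable $g_0 : T \to S_0$ in $J_T$. We claim that $\Phi$ inverts every morphism $\pi : (S_1,g_1) \to (S_0,g_0)$ of $J_T$.

Suppose first that $\pi$ is smooth, and let $C$ be the cofibre of $\pi^*E(S_0) \to E(S_1)$. If $w : W \to S_1$ is smooth and quasi-affine, with $\pi \circ w$ representable, then $E$ inverts both $w$ and $\pi \circ w$. Hence $w^*C = 0$. By Lemmas~\ref{lem:key} and \ref{lem:strata}, $T$ has a stratification whose strata lift to such $W$. So $g_1^*C = 0$, as claimed.

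In general, note that $g_1$ is also representable. By the smooth case, $\Phi$ inverts both projections from $S_1 \times_X S_0$. It therefore inverts the graph of $\pi$, which is a section of the first projection, and so it inverts $\pi$.

The functor $((J_T)_{/g_0})^\op \to J_T^\op$ is a right adjoint, hence cofinal. By the claim, $\Phi$ is constant on its source. Thus
\[ g_0^*E(S_0) \to \widetilde{E}(T) \]
is invertible for every representable $g_0$. If $h : T' \to T$ is representable, we apply this to $g_0$ and $g_0 \circ h$, and find that $\widetilde{E}$ inverts $h$. So $\widetilde{E} \in \Dgl(X)$.

Conversely, for $E \in \Dgl(X)$ the counit $(E|_{\Lis_X})^\sim \to E$ is a morphism of $\Dgl(X)$ which is invertible on $\Lis_X$. It is invertible on every $T$, because $J_T$ contains a representable morphism.
\end{proof}

\section{Smooth axioms}

All stacks in this section are basic.

\subsection{(Sm1)--(Sm3)}

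\subsubsection{}
For a smooth representable morphism $u : T' \to T$ of test stacks and $A \in \D(T')$, let
\[ \theta_{u,A} : u_\natural\iota A \to \iota u_\sharp A \]
be the exchange transformation. We define two localizing subcategories $\cK(X) \subseteq \cS(X)$ of $\cL(X)$. As $t : T \to X$ ranges over $\Lis_X$, the category $\cS(X)$ is generated by the objects $t_\natural\iota A$, and $\cK(X)$ by the cofibres of the maps $t_\natural\theta_{u,A}$.

By adjunction, $\cS(X)$ is the essential image of $E \mapsto \widetilde{E}$. Mapping $t_\natural\theta_{u,A}$ into $E$ gives the map
\[ \Maps(A,u^*E(T)) \to \Maps(A,E(T')). \]
So the right orthogonal $\cK(X)^\perp$ consists of the objects whose restriction lies in $\cU(X)$. Proposition~\ref{prop:small} now reads
\begin{equation}\label{eq:SK}
\Dgl(X) = \cS(X) \cap \cK(X)^\perp.
\end{equation}

\begin{lem}\label{lem:K}
For $f$ smooth, $f_\natural$ preserves $\cS$ and $\cK$. For any $q$, the functor $q^*$ preserves $\cK$. Moreover $\cS(X) \otimes \cK(X) \subseteq \cK(X)$.
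\end{lem}
\begin{proof}
The first assertion is clear. For the second, let $q : X' \to X$, and let $t' : Z \to X'$ be the base change of $t$. Then $q^*t_\natural\theta_{u,A} \simeq t'_\natural(\theta_{u,A}|_Z)$. By \eqref{eq:natural}, the identity of $\cL(Z)$ is the colimit of the functors $j_\natural j^*$, over the quasi-compact opens $j : U \to Z$. By base change in (G1), $\theta_{u,A}|_U$ is again of the form $\theta$. This proves the second assertion.

For the third, we have $t_\natural\iota B \otimes K \simeq t_\natural(\iota B \otimes t^*K)$. By the first two assertions, it suffices to show that $\iota B \otimes -$ preserves $\cK(T)$. The projection formula in (G1) gives
\[ \iota B \otimes s_\natural\theta_{u,A} \simeq s_\natural\theta_{u,\,u^*s^*B \otimes A} \]
for $s \in \Lis_T$, as required.
\end{proof}

\begin{prop}\label{prop:sm}
On $\cB$, the presheaf $\Dgl$ admits $\sharp$-direct image for all smooth morphisms. On $\cN$, the functor $\iota$ commutes with $u_\sharp$ for $u$ smooth representable.
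\end{prop}
\begin{proof}
Let $f : X \to Y$ be smooth and $E \in \Dgl(X)$. Then $f_\natural E \in \cS(Y)$. By \eqref{eq:SK} there is a unique exact triangle
\begin{equation}\label{eq:tri}
K \to f_\natural E \to f_\sharp E, \qquad K \in \cK(Y), \quad f_\sharp E \in \Dgl(Y).
\end{equation}
This defines a left adjoint $f_\sharp$ to $f^*$. If we pull back \eqref{eq:tri}, or tensor it with an object of $\Dgl(Y)$, then the first term stays in $\cK$ by Lemma~\ref{lem:K}, and the last stays in $\Dgl$. So (Sm2) and (Sm3) follow from the same properties of $f_\natural$ (see \ref{sssec:natural}). The last assertion holds because $\theta_{u,A}$ has fibre in $\cK$.
\end{proof}

\begin{cor}\label{cor:desc}
On $\cB$, the presheaf $\Dgl$ satisfies \v{C}ech descent along coverings, and sends disjoint unions to products.
\end{cor}
\begin{proof}
For a covering $w$, the functor $w^*$ is conservative by Lemma~\ref{lem:detect} and preserves colimits. It has a left adjoint compatible with base change, so \cite[Cor.~4.7.5.3]{HA} applies. For a disjoint union with inclusions $j_\alpha$, the functor $(j_\alpha^*)_\alpha$ is conservative by Lemma~\ref{lem:detect}, and its left adjoint $\bigoplus j_{\alpha,\sharp}$ is fully faithful by base change.
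\end{proof}

\subsection{The values of a direct image}

\subsubsection{}
Fix a test stack $Y$. For $X$ over $Y$, let $X^\flat \subseteq \Pt_X$ be the full subcategory of those $T$ for which $T \to Y$ is representable. All morphisms of $X^\flat$ are representable.

\begin{prop}\label{prop:values}
Let $f : X \to Y$ be smooth, $E \in \Dgl(X)$ and $A \in \D(Y)$. The unit $E \to f^*f_\sharp E$ induces an isomorphism
\[ \Maps\big((f_\sharp E)(Y),A\big) \simeq \varprojlim_{T \in X^\flat} \Maps\big(E(T),A|_T\big). \]
\end{prop}
\begin{proof}
For $Z$ over $Y$ and $F \in \cL(Z)$, put
\[ H_Z(F) = \Maps_{\Lax(Z^\flat)}\big(F|_{Z^\flat},(\iota A)|_{Z^\flat}\big). \]
If $F \in \Dgl(Z)$, both arguments are cocartesian sections. Then $H_Z(F)$ is the limit of $\Maps(F(T),A|_T)$ over $T \in Z^\flat$. So the assertion is that $H_Y(f_\sharp E) \simeq H_X(E)$.

For $z : Z' \to Z$, the functor $Z'^\flat \to Z^\flat$ is a base change of $\Pt_{Z'} \to \Pt_Z$. The left adjoint to restriction along it is thus also given by \eqref{eq:natural}, and $H_Z(z_\natural F) \simeq H_{Z'}(F)$. By \eqref{eq:tri}, it remains to show that $H_Y$ vanishes on $\cK(Y)$. This reduces to showing that $H_Z(\theta_{u,B})$ is invertible, for $Z \in \Lis_Y$, $u : Z' \to Z$ smooth representable, and $B \in \D(Z')$.

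For $T \in Z^\flat$ put $T' = T \times_Z Z'$. The functor $T \mapsto T'$ from $Z^\flat$ to $Z'^\flat$ is right adjoint to the forgetful functor, hence cofinal. Thus $H_Z(\theta_{u,B})$ is the limit over $T \in Z^\flat$ of the maps
\[ \Maps\big((u_\sharp B)|_T,A|_T\big) \to \Maps\big(B|_{T'},A|_{T'}\big). \]
These are invertible by (G1).
\end{proof}

\begin{cor}\label{cor:values}
In the situation of Proposition~\ref{prop:values}:
\begin{enumerate}
\item If $E(T) = 0$ for all $T \in X^\flat$, then $(f_\sharp E)(Y) = 0$.
\item If $X$ is a test stack and $f$ is representable, then $f_\sharp(E(X)) \to (f_\sharp E)(Y)$ is invertible.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is immediate. In (ii), $X$ is a final object of $X^\flat$.
\end{proof}

\section{Proper axioms}

All stacks in this section are basic.

\subsection{(Pr1)--(Pr3)}

\begin{prop}\label{prop:pr}
On $\cB$, the presheaf $\Dgl$ admits $*$-direct image for every proper representable morphism $q : Y' \to Y$. For $T \in \Pt_Y$, with base change $q_T : T' \to T$, we have
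\begin{equation}\label{eq:pr}
(q_*E)(T) \simeq q_{T,*}E(T').
\end{equation}
On $\cN$, the functor $\iota$ commutes with $q_*$.
\end{prop}
\begin{proof}
The stack $T'$ is a test stack. Write $t : T \to Y$ and $t' : T' \to Y'$. We have $q^*t_\natural\iota \simeq t'_\natural\iota q_T^*$. Passing to right adjoints gives \eqref{eq:pr} for the right adjoint of $q^* : \cL(Y) \to \cL(Y')$. Its structure map for $h : T_1 \to T$ is the composite
\[ h^*q_{T,*}E(T') \to q_{T_1,*}h'^*E(T') \to q_{T_1,*}E(T_1'). \]
The first arrow is invertible by (G2). So $q_*$ preserves $\Dgl$ and commutes with $\iota$. Formula \eqref{eq:pr} makes (Pr3) evident, and reduces (Pr1) and (Pr2) to (G2).
\end{proof}

\subsection{Compatibility with smooth direct image}

\begin{prop}\label{prop:mixed}
In a cartesian square \eqref{eq:square} in $\cB$, let $f$ be smooth and $q$ proper representable. Then $\Ex_{\sharp,*} : f_\sharp p_* \to q_*g_\sharp$ is invertible on $\Dgl(X')$.
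\end{prop}
\begin{proof}
All four functors commute with base change. So we may assume that $Y$ is a test stack, and check that $\ev_Y\Ex_{\sharp,*}$ is invertible.

\emph{Case 1: $f$ is representable and quasi-compact.} The square consists of test stacks and representable morphisms. Evaluation commutes with all functors involved, by Corollary~\ref{cor:values}(ii) and \eqref{eq:pr}. So the assertion is (G2).

\emph{Case 2: $f$ is arbitrary.} Consider all $w : W \to X$ in $\Lis_X$ such that $f \circ w$ is representable, and their base changes $w' : W' \to X'$. Case 1 applies to $w$ and to $f \circ w$, so $\Ex_{\sharp,*}$ is invertible on the image of $w'_\sharp$. All the functors preserve colimits, so it is invertible on the localizing subcategory generated by these images. It remains to treat an object $E$ of the right orthogonal, that is, one with $w'^*E = 0$ for all $w$.

Let $T \in \Pt_{X'}$ be representable over $Y'$, and hence over $Y$. Apply Lemma~\ref{lem:key} to a quasi-compact open of $X$ containing the image of $T$. Every residual gerbe of $T$ lifts to some $W$, and hence to $W'$. By Lemma~\ref{lem:detect}, $E(T) = 0$. Corollary~\ref{cor:values}(i) now gives $(g_\sharp E)(Y') = 0$, so $(q_*g_\sharp E)(Y) = 0$. By \eqref{eq:pr}, $p_*E$ vanishes on $X^\flat$, so $(f_\sharp p_*E)(Y) = 0$ as well.
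\end{proof}

\subsection{Thom twists}

\begin{prop}\label{prop:thom}
If $f : X \to Y$ lies in $\cB^\sep$ and $i$ is a section, then $f_\sharp i_*$ is an autoequivalence of $\Dgl(Y)$.
\end{prop}
\begin{proof}
By the projection formulas, $f_\sharp i_*$ is the tensor product with $f_\sharp i_*\un$. This object commutes with base change. By \eqref{eq:rke}, we may check that it is invertible when $Y$ is a test stack. By Proposition~\ref{prop:mixed}, we may then replace $X$ by a quasi-compact open containing the section. Now $\iota$ commutes with $f_\sharp$ and $i_*$, so the claim follows from (G4).
\end{proof}

\section{Construction of the extension}

\subsection{Proof of Proposition~\ref{prop:crit}}\label{ssec:coh}

\subsubsection{}
We first absorb the monoidal structure. Let $\cA$ be the opposite of the cocartesian operad $(\cC^\op)^{\sqcup}$. Its objects are finite tuples of objects of $\cC$. A morphism $(Y_j)_{j \in J} \to (X_i)_{i \in I}$ is a partially defined map $\alpha : I \to J$ together with morphisms $Y_{\alpha(i)} \to X_i$. The category $\cA$ has finite limits. Indeed, $\cA^\op \to \mathrm{Fin}_*$ is a cocartesian fibration whose base and fibres have finite colimits, and whose transport functors preserve them.

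Let $\cE$ be the class of morphisms for which $\alpha$ is a bijection. Call such a morphism smooth, proper, or in $\cA^\sep$ if its components are. These four classes are closed under base change, since the components of a base change are base changes of finite products of components. The conditions of \ref{sssec:hyp} hold for morphisms in $\cE$. These morphisms are truncated, and $\cE$ is left cancellable: if $g$ and $g \circ f$ lie in $\cE$, so does $f$.

A lax symmetric monoidal functor $\Corr(\cC) \to \Cat$ is the same as a functor $\Corr_\cE(\cA) \to \Cat$ which sends each tuple to the product of the values on its entries (\cite[\S A.5]{Man}, \cite[Prop.~2.4.1.7]{HA}). The last condition only involves the restriction to $\cA^\op$. So we must extend the presheaf
\[ F : \cA^\op \to \Cat, \qquad (X_i)_i \mapsto \textstyle\prod_i \D(X_i), \]
determined by $\D^*$, and verify the axioms for the extension.

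\subsubsection{}
For $X \in \cA$, call a presheaf $N : (\cA_{/X})^\op \to \Cat$ \emph{admissible} if:
\begin{itemize}
\item the adjoints $f_\sharp$ for $f$ smooth, and $f_*$ for $f$ proper, exist;
\item they commute with all inverse images and with each other;
\item $f_\sharp i_*$ is an equivalence for every section $i$ of a morphism $f \in \cA^\sep$.
\end{itemize}
Let $\cM(X)$ be the $\infty$-category of admissible presheaves, and of natural transformations which commute with these $f_\sharp$ and $f_*$.

Let $\pt$ be the final object of $\cA$. Our hypotheses say that $F \in \cM(\pt)$. Here the commutation with inverse images in $\cA$ combines base change and the projection formulas for $\D^*$.

\subsubsection{}
For $f : X \to Y$ in $\cA$, let $f^\circ : \cM(Y) \to \cM(X)$ be restriction, and put
\[ (f_\circ M)(Z) = M(Z \times_Y X). \]
The naturality squares of the unit and counit of the adjunction $\cA_{/X} \rightleftarrows \cA_{/Y}$ are cartesian. They therefore induce morphisms in $\cM$, and $f_\circ$ is right adjoint to $f^\circ$. It clearly commutes with base change.

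Thus $f^\circ \dashv f_\circ$ is an adjunction between $\cM(-)$ and $\cM(- \times_Y X)$, in the $2$-category of category-valued presheaves on $\cA_{/Y}$. Call $f$ \emph{ambidextrous} if $f_\circ$ is also \emph{left} adjoint to $f^\circ$ in this $2$-category. For this it suffices to give a $2$-morphism $\id \to f^\circ f_\circ$ which is the unit of an adjunction over each $Y' \in \cA_{/Y}$.

Ambidextrous morphisms are closed under composition and base change. If $f$ is ambidextrous and $N \in \cM(Y)$, let
\[ f_! : N(X) \to N(Y) \]
be the value at $Y$ of the counit $f_\circ f^\circ N \to N$. Another choice of adjunction changes $f_!$ by precomposition with an equivalence. For the composite adjunction we have $(g \circ f)_! \simeq g_!f_!$.

\begin{lem}\label{lem:ambi}
Let $f : X \to Y$ be smooth (resp. proper), and write $g_?$ for $g_\sharp$ (resp. $g_*$). Suppose that the diagonal $\Delta$ of $f$ is ambidextrous. Suppose also that $g_?s_!$ is an autoequivalence of $N(Y')$, for every base change $g : X' \to Y'$ of $f$, every section $s$ of $g$, and every $N \in \cM(Y')$.

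Then $f$ is ambidextrous. For a suitable choice of adjunction and every $N \in \cM(Y)$, we have $f_! \simeq f_? \circ \sigma_X^{-1}$, where $\sigma$ is an automorphism of $f^\circ N$.
\end{lem}
\begin{proof}
Each $s$ is a base change of $\Delta$, so $s_!$ is defined. The counit for $\Delta$ gives a $2$-morphism
\[ \eta : \id \simeq \pr_{1,\circ}\Delta_\circ\Delta^\circ\pr_2^\circ \to \pr_{1,\circ}\pr_2^\circ \simeq f^\circ f_\circ. \]
For $M \in \cM(X)$ and $Z \in \cA_{/X}$, the functor $\eta_M(Z) : M(Z) \to M(Z \times_Y X)$ is $s_!$, where $s$ is the graph of $Z \to X$. The hypotheses are stable under base change, so it suffices to show that $\eta$ is a unit over $Y$ itself.

For $N \in \cM(Y)$, consider the functors $\pr_? : N(Z \times_Y X) \to N(Z)$. They are natural in $Z$ by admissibility, and in $N$ by the definition of the morphisms of $\cM(Y)$; see \cite[Cor.~4.7.4.18]{HA}. They commute with both kinds of direct image, by composition of adjoints for one kind and by $\Ex_{\sharp,*}$ for the other. Hence they define a natural transformation $\epsilon : f_\circ f^\circ \to \id$ on $\cM(Y)$.

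Consider the two composites
\[ \sigma : f^\circ N \to f^\circ f_\circ f^\circ N \to f^\circ N, \qquad \tau : f_\circ M \to f_\circ f^\circ f_\circ M \to f_\circ M. \]
At $Z \in \cA_{/X}$, the first is $g_?s_!$ for the projection $g : Z \times_Y X \to Z$ and its graph section. At $Z \in \cA_{/Y}$, the second is $g_?s_!$ for the restriction of $M$ to $Z \times_Y X$, the projection
\[ g : Z \times_Y X \times_Y X \to Z \times_Y X \]
which forgets the middle factor, and its diagonal section. So $\sigma$ and $\tau$ are invertible.

Now $\eta$ and $\epsilon$ induce maps $\Maps(f_\circ M,N) \rightleftarrows \Maps(M,f^\circ N)$. Their composites are precomposition with $\tau$ and postcomposition with $\sigma$. Both maps are therefore invertible, and $\eta$ is a unit. The corresponding counit is $\epsilon \circ f_\circ(\sigma^{-1})$.
\end{proof}

\begin{lem}\label{lem:allambi}
Every morphism in $\cE$ is ambidextrous. Up to precomposition with an equivalence, $f_!$ is $f_*$ for $f$ proper and $f_\sharp$ for $f$ smooth. For every section $s$ of a smooth morphism $f$, the functor $f_\sharp s_!$ is an equivalence.
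\end{lem}
\begin{proof}
\emph{Proper morphisms.} We use induction on the number of diagonals needed to reach an isomorphism. The inductive hypothesis applies to the sections $s$ in Lemma~\ref{lem:ambi}. So $g_*s_!$ differs from $g_*s_* \simeq \id$ by an equivalence, and that lemma applies.

\emph{Morphisms in $\cA^\sep$.} The diagonal and the sections $s$ are proper. So $g_\sharp s_!$ differs from $g_\sharp s_*$ by an equivalence. The latter is invertible by admissibility, and Lemma~\ref{lem:ambi} applies.

\emph{Sections of smooth morphisms.} Write a section of $f$ as $s = q \circ i$, as in \ref{sssec:hyp}(c). Then $i$ is a section of $f \circ q \in \cA^\sep$, hence proper. So $s$ is ambidextrous. We have $q_! \simeq q_\sharp\sigma^{-1}$, and the automorphism $\sigma$ commutes with $i_*$. Thus $f_\sharp s_!$ is $(f \circ q)_\sharp i_*$ up to precomposition with an equivalence, and is invertible.

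\emph{Smooth morphisms.} The diagonal is a section of a smooth morphism. The previous step gives both hypotheses of Lemma~\ref{lem:ambi}.

The general case follows from \ref{sssec:hyp}(a).
\end{proof}

\subsubsection{}
We now use \cite[Thm.~A]{CLL}, taking its class $I$ to be $\cE$, and its classes $P$ and $E$ to be all morphisms. It concerns the $(\infty,2)$-category $\mathbb{S}$ of spans in $\cA$, with mapping categories $\mathbb{S}(X,Y) = \Corr_\cE(\cA_{/X \times Y})$. It says that a category-valued presheaf on $\cA$ extends uniquely to a $2$-functor on $\mathbb{S}$, provided that:
\begin{itemize}
\item all inverse images have right adjoints compatible with base change;
\item inverse images along $\cE$ have left adjoints compatible with base change;
\item these left and right adjoints commute, in the sense of $\Ex_{\sharp,*}$.
\end{itemize}
The presheaf $\cM$ satisfies the first two conditions, the second by Lemma~\ref{lem:allambi}. The left adjoint of $f^\circ$ is $f_\circ$ \emph{as a morphism of presheaves}. So for a square \eqref{eq:square}, the map in the third condition is the mate of the base change isomorphism $q^\circ f_\circ \simeq g_\circ p^\circ$ for right adjoints. This mate is the evident isomorphism $f_\circ p_\circ \simeq q_\circ g_\circ$.

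Hence $\cM$ extends to $\mathbb{S}$. The object $F \in \cM(\pt)$ gives a transformation of $2$-functors $\mathbb{S}(\pt,-) \to \cM$, with components
\[ \Psi_Y : \Corr_\cE(\cA_{/Y}) \to \cM(Y). \]
Like any such transformation, it commutes with $f^\circ$, with its two adjoints, and with their units and counits. On the source, $f^\circ$ is base change and both adjoints are the forgetful functor.

In particular, $\Psi_Y$ sends $z : Z \to Y$ to $z_\circ(F|_Z) = F(- \times_Y Z)$. Backward morphisms act by the units of $f^\circ \dashv f_\circ$, that is, by the functoriality of $F$. Forward morphisms act by the counits of $f_\circ \dashv f^\circ$. Therefore
\[ \overline{F} = \ev_\pt \circ \Psi_\pt : \Corr_\cE(\cA) \to \Cat \]
extends $F$, and its covariant functors are the $f_!$ considered above.

\subsubsection{}
By Lemma~\ref{lem:allambi} and \ref{sssec:hyp}(a), the functors $f_!$ preserve colimits. The same lemma gives (Sm5). It also gives (Pr5), since a section of a proper morphism is proper.

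It remains to check (Sm4) and (Pr4) for a square \eqref{eq:square}. Regard $q$ as a forward morphism of $\Corr_\cE(\cA_{/Y})$. The commutative square which encodes $f^*q_! \simeq p_!g^*$ is the image in $\Corr_\cE(\cA)$ of the naturality square at $q$ of the unit $\id \to f_\circ f^\circ$. Put $\phi = \Psi_Y(q) : N' \to N$. Since $\Psi$ commutes with this unit and with $(Y \to \pt)_\circ$, the functor $\overline{F}$ sends that square to the naturality square
\[\begin{tikzcd}
N'(Y) \ar{r}{\phi_Y}\ar{d}{f^*} & N(Y) \ar{d}{f^*}\\
N'(X) \ar{r}{\phi_X} & N(X).
\end{tikzcd}\]
As $\phi$ is a morphism of $\cM(Y)$, it commutes with $f_\sharp$ if $f$ is smooth, and with $f_*$ if $f$ is proper. These are (Sm4) and (Pr4). \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:end}

\subsubsection{}
We apply Proposition~\ref{prop:crit} to $\Dgl$ on $\cB$. Its hypotheses are Lemma~\ref{lem:basic} and Propositions~\ref{prop:sm}, \ref{prop:pr}, \ref{prop:mixed} and \ref{prop:thom}. We obtain a weave on $\cB$. By Corollary~\ref{cor:desc} and Theorem~\ref{thm:khan}, it extends to a weave on $\Art(\cB)$.

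For $X \in \Stk$, let $h_X$ be the presheaf $\Maps(-,X)$ on $\cB$. It has descent along coverings, since these are smooth surjections.

\begin{lem}\label{lem:artin}
The presheaf $h_X$ is $2$-Artin. The functor $h : \Stk \to \Art(\cB)$ preserves finite limits, smooth morphisms, and proper representable morphisms.
\end{lem}
\begin{proof}
Clearly $h$ preserves finite limits. Choose a covering $w : W \to X$ with $W$ basic (Theorem~\ref{thm:atlas}). Given $Y \to X$ with $Y$ basic, choose also a covering $Y' \to W \times_X Y$ with $Y'$ basic. Then $Y' \to Y$ is a covering over which $w$ has a section.

Suppose $X$ has quasi-affine diagonal. By Lemma~\ref{lem:basic}(ii), the diagonal of $h_X$ is $0$-representable and $W \times_X Y$ is basic. So $h_w$ is smooth with local sections, and $h_X$ is $1$-Artin.

In general, a base change of $\Delta_X$ to a basic stack is representable and quasi-separated over that stack. It has quasi-affine diagonal, because a monomorphism of finite type is quasi-affine. The same holds for $W \times_X Y$. So the diagonal of $h_X$ is $1$-representable, and the atlases $Y'$ show that $h_w$ is smooth with local sections. Thus $h_X$ is $2$-Artin.

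If $X' \to X$ is smooth, a basic covering of $X' \times_X Y$ is smooth over $Y$. If $X' \to X$ is proper representable, then $X' \times_X Y$ is basic and proper representable over $Y$. This proves the last two assertions.
\end{proof}

\subsubsection{}
Restriction along $h$ gives a weave on $\Stk$. By \eqref{eq:rke}, $\Dgl$ is right Kan extended from $\cN$, and hence from $\cB$. So it is the underlying presheaf of this weave.

By base change, the localization triangle can be checked on a test stack $T$ and after applying $\ev_T$. By Corollary~\ref{cor:values}(ii) and \eqref{eq:pr}, it then becomes the triangle (G3). \qed

\section{Example: motivic spectra}

\subsection{Proof of Theorem~\ref{thm:A}}

\subsubsection{}
On scalloped stacks, $\SH$ satisfies (G1)--(G3), Nisnevich descent, and homotopy invariance for vector bundles. On test stacks, the object $f_\sharp i_*\un$ of (G4) is identified by deformation to the normal cone with the Thom object of the normal bundle, which is invertible. For these results see \cite[\S\S4--7]{KR}, and also \cite[\S\S1 and 7.1]{Mag}. So $\SH$ is a coefficient system. Theorem~\ref{thm:main} and \ref{sssec:weave} give everything except homotopy invariance.

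\subsubsection{}
Let $p$ be a torsor under a vector bundle. We must show that $p^*$ is fully faithful, or equivalently that $p_\sharp\un \to \un$ is invertible. By base change and Proposition~\ref{prop:sm}, it suffices to check this in $\SH(T)$ for a test stack $T$. The torsor is trivial on the residual gerbes of $T$, which are cohomologically affine. By Lemma~\ref{lem:strata} it is a vector bundle over the strata of a stratification, and the claim follows.

For $p : [V_0/V_1] \to X$, the quotient map $\pi : V_0 \to [V_0/V_1]$ is such a torsor. Hence $p_\sharp\un \simeq p_\sharp\pi_\sharp\un \simeq \un$. \qed

\subsection{Proof of Theorem~\ref{thm:B}(i)}

\subsubsection{}
For $X$ scalloped and $A \in \SH(X)$, put $(\iota A)(T) = A|_T$. The commutation of $\iota$ with a direct image can be checked after base change to test stacks. It therefore holds for proper representable morphisms by Proposition~\ref{prop:pr}, and for \emph{separated} smooth representable morphisms by Proposition~\ref{prop:sm}.

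Now let $u : U \to T$ be any smooth representable morphism of scalloped stacks, with $T$ a test stack. Choose $v : V \to U$ as in (L3). Then $u \circ v$ is affine by \ref{sssec:gerbes}, and so $v$ is separated. Thus $\iota$ commutes with $v_\sharp$ and $(u \circ v)_\sharp$. The image of $v_\sharp$ generates $\SH(U)$, so $\iota$ commutes with $u_\sharp$.

\subsubsection{}
It follows that the right adjoint $\iota^R$ commutes with smooth representable inverse images. By (L3) and Lemma~\ref{lem:model}, $X$ receives representable \'etale morphisms from test stacks, through which all its residual gerbes lift. Their inverse images are jointly conservative on $\SH(X)$, by Lemma~\ref{lem:strata} and localization. The unit $\id \to \iota^R\iota$ is invertible on test stacks, so it is invertible on $X$. \qed

\subsection{Proof of Theorem~\ref{thm:B}(ii)}

\subsubsection{}
By Theorem~\ref{thm:atlas} and Lemma~\ref{lem:key} (with $Y = \Spec k$), every field-valued point of $X \in \Stk$ lifts to an algebraic space smooth over $X$. So $X$ is Nis-Artin, and $\SHlis$ is a weave on $\Stk$ \cite[\S7.2]{Kha}.

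Affine schemes of finite type are test stacks. By Nisnevich descent, $\SHlis(X)$ is thus the limit of $\SH(T)$ over those $T \in \Pt_X$ which are algebraic spaces. We let $\rho$ be restriction to these $T$. Its commutation with a direct image can be checked after base change to affine schemes. For proper representable morphisms it follows from \eqref{eq:pr}.

\subsubsection{}
Let $f : X \to S$ be smooth, with $S$ affine. If $X$ is basic, then $X^\flat$ consists of the algebraic spaces in $\Pt_X$. Proposition~\ref{prop:values} becomes
\[ \Maps(\rho f_\sharp E,A) \simeq \Maps(\rho E,f^*A), \]
which says that $\rho$ commutes with $f_\sharp$.

In general, choose a covering $w : W \to X$ with $W$ basic. The image of $w_\sharp$ generates $\SHgl(X)$ by Lemma~\ref{lem:detect}, and $\rho$ commutes with $(f \circ w)_\sharp$. So it suffices to show that $\rho$ commutes with $w_\sharp$. If $X$ has quasi-affine diagonal, the base changes of $w$ to affine schemes are basic, and we are done. For arbitrary $X$ they have quasi-affine diagonal, and the previous case applies.

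\subsubsection{}
Let $s : S \to X$ range over the smooth morphisms from affine schemes. On $\SHlis(X)$, the functors $s^*$ preserve limits and are jointly conservative. The functor $s^*\rho \simeq \ev_S s^*$ has the left adjoint $s_\sharp\iota$. So $\rho$ preserves limits, and its left adjoint $\lambda$ satisfies $\lambda s_\sharp \simeq s_\sharp\iota$. On the generators $s_\sharp A$, the unit $\id \to \rho\lambda$ is the exchange map $s_\sharp\rho\iota A \to \rho s_\sharp\iota A$. This is invertible, so $\lambda$ is fully faithful. \qed

\section{Example: algebraic K-theory}

\subsection{The global K-theory spectrum}

\subsubsection{}
We recall the following from \cite[Thm.~1.7, \S\S3--5]{Hoy20} and \cite[\S10]{KR}. For a test stack $T$, there is an $\mathcal{E}_\infty$-ring $\KGL_T \in \SH(T)$ representing homotopy K-theory $\KH$ on smooth representable $T$-stacks. It is stable under representable inverse image. It satisfies the projective bundle formula, and Bott periodicity for all vector bundles. The natural map $\K(T) \to \KH(T)$ is invertible if $T$ is regular.

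The ring $\KGL_T$ is obtained from the suspension spectrum of the presheaf $\KH$ by inverting the Bott elements of the vector bundles on $T$. This can be checked on a cover $V \to T$ as in (L3), where it is the construction of \cite{Hoy20}. Indeed $V$ is cohomologically affine, and affine over $B\GL_n$ through $T$, so every vector bundle on $V$ is a summand of one pulled back from $T$.

The presheaf $\KH$ is functorial for all morphisms, and Bott elements pull back to Bott elements. Hence the $\KGL_T$ form an $\mathcal{E}_\infty$-ring in $\Lax(\cN)$. It inverts representable morphisms, so it defines
\[ \KGL \in \CAlg(\SHgl(\Spec k)). \]

\subsubsection{}
Write $\KGL$ also for $a_X^*\KGL$. By \eqref{eq:rke}, there is a map of rings, natural in $X \in \Stk$,
\[ c_X : \K(X) \to \varprojlim_{T \in \Pt_X} \KH(T) \simeq \Gamma(X,\KGL). \]
It is invertible when $X$ is a regular test stack.

\subsection{Proof of Theorem~\ref{thm:C}}

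\subsubsection{}
Let $\pi : P \to X$ be the projective bundle of a vector bundle of rank $r$. The classes of $\cO(-i)$, $0 \le i < r$, define a map $\KGL^{\oplus r} \to \pi_*\KGL$. It is invertible by base change, \eqref{eq:pr}, and the projective bundle formula on test stacks. The same formula holds for $\K$, so $c_P$ is a sum of $r$ copies of $c_X$.

Let $\Gm^n \subseteq B \subseteq \GL_n$ be the diagonal and triangular subgroups. The morphism $[U/B] \to M$ is an iterated projective bundle, so $c_M$ is a summand of $c_{[U/B]}$. The morphism $[U/\Gm^n] \to [U/B]$ is an iterated torsor under vector bundles. It induces an isomorphism on $\Gamma(-,\KGL)$ by Theorem~\ref{thm:A}. It induces one on $\K$ by homotopy invariance of G-theory \cite{ThoK}, since both stacks are regular. Finally $[U/\Gm^n]$ is a regular test stack, being elementary over $B\Gm^n$. Hence $c_M$ is invertible.

\subsubsection{}
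Call an invertible object $\omega$ \emph{orientable} if $\omega \otimes \KGL \simeq \KGL$ as $\KGL$-modules. Orientable objects are closed under tensor products, inverses and inverse images.

We claim that $\omega_f$ is orientable when $f$ is smooth, separated, representable and quasi-compact. It has the form $p_\sharp s_*\un$, where $s$ is a section of a morphism $p : P \to X$ of the same kind. By localization, $\Maps(p_\sharp s_*\un,\KGL)$ is the fibre of
\[ \Gamma(P,\KGL) \to \Gamma(P \smallsetminus s(X),\KGL). \]
So the perfect complex $s_*\cO_X$ defines a map $p_\sharp s_*\un \otimes \KGL \to \KGL$. Its value on a test stack $T$ is the analogous map in $\SH(T)$. The structure sheaf of the section extends over the deformation to the normal cone. This identifies the map with multiplication by the Koszul class of the normal bundle, which is invertible by Bott periodicity.

The claim applies to $b : M \to B\GL_n$ and to the diagonal $\Delta$ of $B\GL_n$, which is smooth and affine. By \ref{sssec:weave},
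\[ \omega_{B\GL_n} = \pr_{2,\sharp}\Delta_!\un \simeq \pr_{2,\sharp}\Delta_\sharp(\omega_\Delta^{-1}) \simeq \omega_\Delta^{-1}. \]
So $\omega_M \simeq \omega_b \otimes b^*\omega_{B\GL_n}$ is orientable, and $a_M^!\KGL \simeq a_M^*\KGL$.

\subsubsection{}
Let $i : X \to M$ be the inclusion. Localization gives
\[ \Gamma(X,a_X^!\KGL) \simeq \Maps(i_*\un,a_M^*\KGL) \simeq \mathrm{Fib}\big(\Gamma(M,\KGL) \to \Gamma(M \smallsetminus X,\KGL)\big). \]
By the first part, applied to $M$ and to $M \smallsetminus X$, this is the fibre of $\G(M) \to \G(M \smallsetminus X)$. By Quillen's localization and d\'evissage theorems, that fibre is $\G(X)$. \qed

\subsection{Genuine K-motives do not form a weave}

\subsubsection{}\label{sssec:nogo}
Let $k$ be a field of characteristic zero and $p : B\Gm \to \Spec k$ the projection. Consider the adjunction $(p^*,p_*)$ between $\KGL$-modules in $\SH(\Spec k)$ and in the genuine category $\SH(B\Gm)$. Decomposition by weights gives $p_*\KGL \simeq \bigoplus_\bZ \KGL$. The functor $p_*$ preserves colimits, and $\KGL$-modules over $k$ are generated by dualizable objects. Hence $p_*p^*A \simeq \bigoplus_\bZ A$ for all $A$.

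This functor does not preserve the product of countably many copies of $\KGL$: on $\pi_0\Gamma$, the comparison map is the proper inclusion $\bigoplus_\bZ\prod_{\mathbf{N}}\bZ \to \prod_{\mathbf{N}}\bigoplus_\bZ\bZ$. So $p^*$ has no left adjoint, and (Sm1) fails for the smooth morphism $p$.

\end{document}
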